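\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{que}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tD}{\tilde{D}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Smooth rational curves and $E_8$]{A short proof of Zhuang's theorem on smooth rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuang showed that a complex surface with quotient singularities whose canonical divisor is not pseudo-effective contains a smooth rational curve, provided that each of its points lies on a smooth curve germ. We give a short proof, which needs neither the list of quotient singularities nor that of Gorenstein del Pezzo surfaces. The same method recovers his classification of the exceptions, and shows that the theorem fails for rational singularities.
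\end{abstract}

\maketitle

\section{Introduction}

A smooth projective surface whose canonical divisor is not pseudo-effective is $\bP^2$ or has a $\bP^1$-fibration, so it carries plenty of smooth rational curves. For a singular surface $X$ such curves still exist on a resolution, but their images in $X$ may all be singular. One reason is local: no smooth curve germ passes through an $E_8$ point. Zhuang \cite{Zhuang} proved that for quotient singularities it is enough to remove this obstruction.

\begin{thm*}[Zhuang]
A surface $X$ with at worst quotient singularities contains a smooth rational curve whenever the following two conditions hold:
\begin{enumerate}
\item $K_X$ is not pseudo-effective;
\item each point of $X$ lies on a smooth analytic curve germ in $X$.
\end{enumerate}
\end{thm*}

The proof in \cite{Zhuang}, the only one we know of, first classifies the surfaces that satisfy (1) and have no smooth rational curve, and then finds an $E_8$ point on each. It uses the minimal model program for singular surfaces, a computation of local class groups, Brieskorn's tables \cite{Brieskorn}, and results on Gorenstein del Pezzo surfaces from \cite{KeelMcKernan}. Cyclic, tetrahedral and icosahedral points are treated separately.

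Here we find the $E_8$ point directly, using none of these. If (1) holds and $X$ has no smooth rational curve, then $\Cl(X)$ is generated by a curve $D\sim-K_X$. A singular point outside $D$ is of type $E_8$ by unimodularity. If there is no such point, the minimal resolution has a single $(-1)$-curve, and one inequality (Lemma \ref{lem:blowups}(3)) shows that the multiple components of its anticanonical divisor are $(-2)$-curves. These two facts dictate the blowups that lead from a Hirzebruch surface to the resolution, and the result is the $E_8$ diagram.

Several ideas come from \cite{Zhuang}, although none of its results is assumed. The descent on degree in Lemma \ref{lem:generator} is that of \cite[Proposition 2.5]{Zhuang}. Step 1 of Proposition \ref{prop:onD} extends an argument given for cyclic points in \cite[Lemma 2.12]{Zhuang}. Unimodularity, and pushing a basis of the Picard group down to a ruled surface, also occur in the case analysis there. Rulings of the minimal resolution are a standard tool for log del Pezzo surfaces; see \cite{Zhang,PalkaPelka}. The configurations in Proposition \ref{prop:onD} and Section 3 are boundaries of the affine plane, of the kind studied in \cite{Kojima,Sawahara}.

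Section 2 proves the theorem, and then recovers the classification \cite[Theorem 2.15]{Zhuang} as a supplement. Section 3 gives a counterexample with one rational singular point, which answers the first part of \cite[Question 3.5]{Zhuang} in the negative.

\smallskip

\paragraph*{\bf Conventions}
Surfaces are normal and proper over $\mathbb{C}$, and curves are integral. A $(-c)$-curve is a smooth rational curve of self-intersection $-c$. A component of a divisor is \emph{multiple} if its multiplicity is at least $2$. Besides the classical theory of smooth surfaces, we use three standard facts.
\begin{itemize}
\item Quotient singularities are klt and rational \cite[4.18, 5.22]{KollarMori}. A surface with rational singularities is $\bQ$-factorial \cite[17.1]{Lipman} and projective \cite[Theorem 2.3]{Artin62}.
\item A singular point whose minimal resolution is crepant is Du Val \cite[\S4.2]{KollarMori}. Its type is $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, and the determinant of its intersection matrix is, up to sign, $n+1$, $4$, $3$, $2$ or $1$ respectively. The $E_8$ point has equation $x^2+y^3+z^5=0$.
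\item Let $\pi:Y\to X$ resolve a rational singular point $p$. Among the nonzero effective divisors supported on $\pi^{-1}(p)$ that have degree $\le0$ on each of its components there is a smallest one, the fundamental cycle $Z_p$. It satisfies $\mathfrak{m}_p\cO_Y=\cO_Y(-Z_p)$ \cite[Theorem 4]{Artin66}.
\end{itemize}

\section{Proof of main theorem}

Throughout this section, $X$ is a surface with quotient singularities such that \emph{$K_X$ is not pseudo-effective and $X$ contains no smooth rational curve}. Our aim is to find an $E_8$ point on $X$. Let $\pi:Y\to X$ be the minimal resolution. Its exceptional curves $E_i$ are smooth and rational, with $(K_Y.E_i)=-2-(E_i^2)\ge0$.

\begin{lem}\label{lem:generator}
The surface $Y$ is rational, and $\Cl(X)$ is generated by an ample curve $D\sim-K_X$.
\end{lem}

\begin{proof}
The pseudo-effective cone is dual to the nef cone, so $(K_X.H)<0$ for some ample Cartier divisor $H$. Then $(K_Y.\pi^*H)<0$, so the plurigenera of $Y$ vanish and $Y$ is birationally ruled. If it were ruled over a curve of positive genus, the $E_i$ would lie in fibers, and a general fiber would be a smooth rational curve on $X$. Thus $Y$ is rational and $H^1(X,\cO_X)=0$.

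No curve $C\subset X$ is isomorphic to $\bP^1$. The ideal sequence of $C$ and Serre duality therefore give
\[
0\ne H^1(C,\cO_C)\hookrightarrow H^2(X,\cO_X(-C))\cong H^0(X,\cO_X(K_X+C))^*.
\]
So $K_X+C$ is linearly equivalent to an effective divisor, whose $H$-degree is less than that of $C$. By induction on the degree, the class of every effective divisor lies in $\bZ K_X$, that is, $\Cl(X)=\bZ K_X$. If $D$ is a curve of least degree, a member of $|K_X+D|$ can only be zero. Hence $D\sim-K_X$, and $D$ is ample because $H$ is equivalent to a positive multiple of it.
\end{proof}

Choose the canonical divisors so that $\pi_*K_Y=K_X=-D$, and let $\tD$ be the strict transform of $D$. Write
\[
\pi^*D=\tD+\sum m_iE_i,\qquad \pi^*K_X=K_Y+\sum\delta_iE_i .
\]
Here $m_i>0$ if $\pi(E_i)\in D$ and $m_i=0$ otherwise. Also $0\le\delta_i<1$, since $\pi$ is minimal and $X$ is klt. Thus
\[
B:=-K_Y=\tD+\sum(m_i+\delta_i)E_i\ \ge\ \pi^*D
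\]
is an effective divisor with integer coefficients. By Lemma \ref{lem:generator} and the negative definiteness of the $E_i$,
\begin{equation}\label{eq:basis}
\text{$\tD$ and the $E_i$ form a basis of the unimodular lattice $\Pic(Y)$.}
\end{equation}

\begin{lem}\label{lem:offD}
Every singular point $p\notin D$ is of type $E_8$, and $\pi^{-1}(p)$ is disjoint from $B$.
\end{lem}

\begin{proof}
For $E_i$ over $p$ we have $m_i=0$, so $\delta_i$ is an integer and hence zero. Therefore $p$ is Du Val and $\pi^{-1}(p)$ misses $B$. The curves over $p$ are orthogonal to the rest of the basis \eqref{eq:basis}, so their intersection matrix has determinant $\pm1$.
\end{proof}

For the singular points on $D$, we look at how $B$ can be blown down.

\begin{lem}\label{lem:blowups}
Let $Y=Y_k\to\cdots\to Y_0$, with $k\ge1$, be a sequence of blowups of smooth surfaces at points $q_j\in Y_{j-1}$. Assume that $Y\to Y_0$ contracts only components of $B$, and let $B_j$ be the pushforward of $B$ to $Y_j$. Then:
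\begin{enumerate}
\item $\tD$ is the last exceptional curve, and each $q_{j+1}$ lies on the exceptional curve of $q_j$;
\item the exceptional curve of $q_j$ has multiplicity $\mult_{q_j}B_{j-1}-1$ in $B_j$, and in particular $\mult_{q_j}B_{j-1}\ge2$;
\item $\sum m_i(K_Y.E_i)<1$, and every multiple component of $B$ is a $(-2)$-curve.
\end{enumerate}
\end{lem}

\begin{proof}
Every positive-dimensional fiber of $Y\to Y_{j-1}$ contains a $(-1)$-curve, and the only component of $B$ that can be a $(-1)$-curve is $\tD$. So for each $j$ there is just one such fiber, and (1) follows. Part (2) is the blowup formula for $B_j=-K_{Y_j}$. For (3), since $\tD$ is a $(-1)$-curve,
\[
-1+\sum m_i(K_Y.E_i)=(K_Y.\pi^*D)=-(D^2)<0 .
\]
All terms of the sum are nonnegative. If $E_i$ is multiple in $B$, then $m_i\ge2-\delta_i>1$, so the integer $(K_Y.E_i)$ is zero.
\end{proof}

\begin{prop}\label{prop:onD}
If $X$ is smooth outside $D$, then $X$ has exactly one singular point, and it is of type $E_8$.
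\end{prop}

\begin{proof}
All $m_i$ are now positive, so the components of $B$ are exactly the curves in the basis \eqref{eq:basis}.

\emph{Step 1: every curve $C\subset Y$ with $(C^2)<0$ is a component of $B$.} Otherwise
\[
-(K_Y.C)=(B.C)\ge(\pi^*D.C)>0,
\]
so $C$ is a $(-1)$-curve and $(B.C)=1$. The exceptional divisor $B-\tD=-K_Y-\tD$ contains every $E_i$ and has degree $\le0$ on each. Hence $B\ge Z_p$, and so $(Z_p.C)\le1$, for every singular point $p$. As $\mathfrak{m}_p\cO_Y=\cO_Y(-Z_p)$, all scheme-theoretic fibers of the finite morphism $C\to X$ have length at most one. It is then a closed embedding of $\bP^1$ in $X$, which we have excluded.

\emph{Step 2: the first two blowups.} The surface $Y$ is not $\bP^2$ or $\bF_e$, for then a line or a section of positive self-intersection would miss the $E_i$ and give a smooth rational curve on $X$. So there is a sequence of blowups $Y=Y_k\to\cdots\to Y_0=\bF_e$ with $k\ge1$. By Step 1, Lemma \ref{lem:blowups} applies to it, and $\tD$ is the only $(-1)$-curve on $Y$.

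The ruling of $Y_1$ has a fiber $F_1+F_2$ made of two $(-1)$-curves. In particular $k\ge2$, and neither $F_1$ nor $F_2$ remains a $(-1)$-curve on $Y$. All centers after $q_2$ lie over $q_2$, so $q_2=F_1\cap F_2$.

The components of $B_1$ form a basis of $\Pic(Y_1)\cong\bZ^3$, and by Step 1 they include $F_1$ and $F_2$. Some divisor has degree one on the fibers, so the third component $S$ is a section; say it meets $F_1$. Since $(B_1.F_1+F_2)=2$, the multiplicity of $S$ is $2$. No center lies on $S$, so $S$ is a $(-2)$-curve on $Y_1$ by Lemma \ref{lem:blowups}(3). The equations $(B_1.S)=0$ and $(B_1.F_2)=1$ now give
\[
B_1=2S+4F_1+3F_2 .
\]
Blowing up $q_2$ turns $F_1$ and $F_2$ into $(-2)$-curves and creates a curve $G_6$ of multiplicity $4+3-1=6$.

\emph{Step 3: the remaining blowups.} Suppose that the newest exceptional curve $G_c$ on $Y_j$ has multiplicity $c$, and that all other components of $B_j$ are multiple $(-2)$-curves. This holds for $j=2$ and $c=6$. By Lemma \ref{lem:blowups}(1) and (3), the next center, if there is one, lies on $G_c$ and on no other component. If $c\ge2$, there is a next center, because $\tD$ has multiplicity one, and blowing it up gives the same situation with $c-1$ in place of $c$. If $c=1$, there is none, by Lemma \ref{lem:blowups}(2). So $G_1=\tD$, and $B$ is the divisor
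\begin{equation}\label{eq:graph}
\vcenter{\xymatrix@R=12pt@C=12pt{
2S\ar@{-}[r] & 4F_1\ar@{-}[r] & 6G_6\ar@{-}[r]\ar@{-}[d] & 5G_5\ar@{-}[r] & 4G_4\ar@{-}[r] & 3G_3\ar@{-}[r] & 2G_2\ar@{-}[r] & G_1\\
 & & 3F_2 }}
\end{equation}
Deleting $G_1$ leaves the exceptional locus of $\pi$, an $E_8$ configuration of $(-2)$-curves.
\end{proof}

\begin{proof}[Proof of the main theorem]
A counterexample would have an $E_8$ point, by Lemma \ref{lem:offD} and Proposition \ref{prop:onD}. A smooth curve germ through it would give a solution of $x^2+y^3+z^5=0$ in power series of orders $a,b,c\in\{1,2,\dots,\infty\}$ with $\min(a,b,c)=1$. The least of $2a,3b,5c$ is then at most $5$. It must also be attained twice, so it is divisible by $6$, $10$ or $15$, a contradiction.
\end{proof}

The main theorem is now proved. In the rest of the section we show that Lemma \ref{lem:blowups} also yields Zhuang's classification. As in \cite{KeelMcKernan,Zhuang}, an $S(E_8)$ is a del Pezzo surface of Picard number one whose singular locus is one $E_8$ point.

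\begin{thm}[{\cite[Theorem 2.15]{Zhuang}}]\label{thm:classification}
Either $X$ is an $S(E_8)$, or it arises as follows. Take a singular anticanonical curve $\Gamma$ in the smooth locus of an $S(E_8)$. Blow up its double point $q_1$, and then points $q_2,\dots,q_k$, each on the preceding exceptional curve. Contract the strict transforms of $\Gamma$ and of the first $k-1$ exceptional curves. Moreover, one of the following holds:
\begin{enumerate}
\item $\Gamma$ is nodal, and every $q_j$ is a node of its reduced total transform;
\item $\Gamma$ is cuspidal and $k\in\{1,2,4\}$; when present, $q_2$ and $q_3$ lie on its strict transform, and $q_4$ is a smooth point of its reduced total transform.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:onD} we may assume that $X$ has $t\ge1$ singular points outside $D$. By Lemma \ref{lem:offD}, the curves over them miss $B$ and span an even unimodular lattice $L$ of rank $8t$. Contract $(-1)$-curves in $B$ and in its successive images until none is left. This gives $f:Y\to Y_0$ such that $\Pic(Y_0)$ is the orthogonal sum of $L$ and the span of the components of $B_0=f_*B$. The divisor $P=f_*\pi^*D$ is nef and big, and $0\le P\le B_0$, so $(B_0.P)\ge(P^2)>0$. Hence some component $\Gamma$ of $B_0$ has $(K_{Y_0}.\Gamma)<0$.

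Suppose $\Gamma\cong\bP^1$. It is not a $(-1)$-curve, so $(\Gamma^2)\ge0$. After we blow up $(\Gamma^2)$ of its points, it becomes a fiber $F$ of a ruling. Contracting this ruling to a Hirzebruch surface shows that $F^\perp/\bZ F$ has an orthogonal basis of vectors of square $-1$. The lattice $L$ embeds in $F^\perp/\bZ F$ and, being unimodular, is an orthogonal summand. By definiteness each basis vector lies in $L$ or in $L^\perp$. As $L$ is even they all lie in $L^\perp$, which is absurd.

So $p_a(\Gamma)\ge1$, and $|K_{Y_0}+\Gamma|=|\Gamma-B_0|$ is nonempty by Riemann--Roch. Thus $B_0=\Gamma$ and $p_a(\Gamma)=1$. Unimodularity gives $(K_{Y_0}^2)=(\Gamma^2)=1$, so $\rho(Y_0)=9$ and $t=1$. Hence $Y_0$ is the minimal resolution of an $S(E_8)$.

If $f$ is an isomorphism we are done. Otherwise apply Lemma \ref{lem:blowups} to it: each $q_j$ is a singular point of $B_{j-1}$. For nodal $\Gamma$, every $B_j$ is then a reduced cycle, and we are in case (1). For cuspidal $\Gamma$, the first three centers are forced to be as in (2), and it remains to treat $k\ge3$. Writing $C_j$ for the $j$-th exceptional curve, we have
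\[
B_3=\Gamma+C_1+C_2+2C_3,
\]
where $\Gamma,C_1,C_2$ are disjoint, meet $C_3$, and have self-intersections $-5,-3,-2$. Since $C_3$ is multiple, $k\ge4$.

Let $E_1,E_2,E_3$ be the strict transforms of $\Gamma,C_1,C_2$ on $Y$, and put $c_i=-(E_i^2)$. Each of them meets a multiple component of $B$, because blowing up a point where it meets one creates another. A multiple component has coefficient greater than $1$ in $\pi^*D$, so $(\pi^*D.E_i)=0$ gives $m_i>1/c_i$. Lemma \ref{lem:blowups}(3) now gives $\sum_{i=1}^3(c_i-2)/c_i<1$, that is,
\[
\frac1{c_1}+\frac1{c_2}+\frac1{c_3}>1 .
\]
As $c_1\ge5$, $c_2\ge3$ and $c_3\ge2$, this forces $(c_1,c_2,c_3)=(5,3,2)$. So $q_4$ lies on $C_3$ alone, and $C_4$ has multiplicity one. A fifth center would have to be $C_3\cap C_4$, and then the multiple component $C_3$ would not be a $(-2)$-curve on $Y$. Hence $k=4$.
\end{proof}

\section{Examples and questions}

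Running the proof of Proposition \ref{prop:onD} backwards produces surfaces without smooth rational curves. We recognize them by the following converse to Lemma \ref{lem:generator}, which is the easy half of \cite[Proposition 2.5]{Zhuang}.

\begin{lem}\label{lem:converse}
A projective surface $X$ whose class group is generated by a curve $D\sim-K_X$ contains no smooth rational curve.
\end{lem}

\begin{proof}
Any curve $C$ is equivalent to $dD$ with $d\ge1$. By duality $h^2(\cO_X(-C))=h^0(\cO_X((d-1)D))>0$, while $h^2(\cO_X)=h^0(\cO_X(-D))=0$. Hence $H^1(C,\cO_C)\ne0$.
\end{proof}

\begin{example}\label{ex:E8}
Let $S$ be the negative section of $\bF_2$ and $F_1$ a fiber, so that $2S+4F_1$ is anticanonical. Blow up a point of $F_1\setminus S$ to get $F_2$, and continue as in Proposition \ref{prop:onD}. On the resulting surface $V$, the divisor \eqref{eq:graph} is anticanonical and its components form a basis of $\Pic(V)$. Contracting all of them except $G_1$ gives an $S(E_8)$ to which Lemma \ref{lem:converse} applies. So, as observed in \cite{Zhuang}, condition (2) of the main theorem cannot be dropped.
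\end{example}

Zhuang asked whether the main theorem holds for rational singularities \cite[Question 3.5]{Zhuang}. Our proof used $\delta_i<1$ to forbid blowups on multiple $(-2)$-curves, and one such blowup leads to a counterexample.

\begin{example}\label{ex:rational}
On $V$, blow up $G_1\cap G_2$, with exceptional curve $M$. Then blow up a general point of $M$, with exceptional curve $\tD$. The new surface $Y$ has the anticanonical divisor
\[
B=2S+4F_1+3F_2+\sum_{c=1}^6cG_c+2M+\tD,
\]
whose components form a basis of $\Pic(Y)$. Let $E$ be the connected union of the ten components other than $\tD$. All ten are $(-2)$-curves, except for the $(-3)$-curve $G_2$. The effective divisor
\[
N=2B+G_1+2M+3\tD
\]
has degree $0$ on each of them and degree $1$ on $\tD$. So $N$ is nef with $(N^2)=5$, and $E$ is negative definite by the Hodge index theorem. For every nonzero effective divisor $Z$ supported on $E$ we have $(N.K_Y+Z)=-1$, so Riemann--Roch gives $p_a(Z)\le h^0(K_Y+Z)=0$. By Artin's criterion \cite[Theorem 2.3]{Artin62}, these two properties of $E$ imply that it contracts to a rational singular point $p$ of a projective surface $X$.

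The image of $\tD$ is anticanonical and generates $\Cl(X)$. Thus $-K_X$ is ample, and by Lemma \ref{lem:converse} there is no smooth rational curve on $X$. On the other hand $Z_p\le B-\tD$, as in Step 1 of Proposition \ref{prop:onD}, so $G_1$ has multiplicity one in $Z_p$. A germ transverse to $G_1$ at a general point therefore embeds in $X$ as a smooth germ through $p$. Since $p$ is the only singular point, $X$ satisfies both (1) and (2) of the main theorem.
\end{example}

The second part of Zhuang's question asks for a classification, which we do not attempt. The description of non-log terminal del Pezzo surfaces of rank one in \cite{PalkaPelka} may help with the following form of it.

\begin{que}
Which rational singularities occur on surfaces whose class group is generated by an anticanonical curve?
\end{que}

\begin{thebibliography}{KeM99}

\bibitem[Art62]{Artin62}
M. Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

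\bibitem[Art66]{Artin66}
M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Bri68]{Brieskorn}
E. Brieskorn, \emph{Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. \textbf{4} (1968), 336--358.

\bibitem[KeM99]{KeelMcKernan}
S. Keel and J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no. 669.

\bibitem[Koj01]{Kojima}
H. Kojima, \emph{Minimal singular compactifications of the affine plane}, Nihonkai Math. J. \textbf{12} (2001), 165--195.

\bibitem[KoM98]{KollarMori}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Lip69]{Lipman}
J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

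\bibitem[PP24]{PalkaPelka}
K. Palka and T. Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.

\bibitem[Saw24]{Sawahara}
M. Sawahara, \emph{Minimal compactifications of the affine plane with only star-shaped singularities}, arXiv:2408.07987.

\bibitem[Zha88]{Zhang}
D.-Q. Zhang, \emph{Logarithmic del Pezzo surfaces of rank one with contractible boundaries}, Osaka J. Math. \textbf{25} (1988), 461--497.

\bibitem[Zhu18]{Zhuang}
Z. Zhuang, \emph{Smooth rational curves on singular rational surfaces}, Michigan Math. J. \textbf{67} (2018), 83--98. Statement numbers refer to arXiv:1604.02166.

\end{thebibliography}

\end{document}
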